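\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Des}{Des}

\title[Equal skew Schur functions and non-isomorphic Schur modules]{Equal skew Schur functions\\ and non-isomorphic Schur modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a field of characteristic zero, two skew diagrams with the same skew Schur function have isomorphic Schur modules. We show that this fails in every positive characteristic: there are arbitrarily many ribbons with a common Schur function and pairwise non-isomorphic Schur modules. The smallest non-trivial equality of ribbon Schur functions already fails to lift in characteristic two. The proof rests on an explicit rule for the extension groups between a ribbon Schur module and a Frobenius twist tensored with a divided power. We also disprove the conjecture of McNamara and van Willigenburg on diagrams which have the same Schur function as their transpose.
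\end{abstract}

\maketitle

\section{Introduction}

In this paper we decide whether equalities between skew Schur functions come from isomorphisms of Schur modules over arbitrary fields. The answer is negative in every positive characteristic, and it is already negative for ribbons.

To a skew diagram $D$ and a vector space $V$, Akin, Buchsbaum and Weyman \cite{ABW} attach a $\GL(V)$-module $L_D(V)$ whose character is the skew Schur function $s_D$. Two diagrams are called \emph{skew-equivalent} if their Schur functions agree. The basic example is a diagram and its rotation by $180^\circ$, but there are many others. Billera, Thomas and van Willigenburg \cite{BTW} found all skew-equivalences between ribbons. Reiner, Shaw and van Willigenburg \cite{RSW}, and then McNamara and van Willigenburg \cite{MW}, used the determinants of Hamel and Goulden \cite{HG} to construct skew-equivalences between general diagrams. Further identities were obtained by Yeats \cite{Y}, and Jin and Li \cite{JL} proved special cases of the classification conjectured in \cite{MW}.

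One of the motivations in \cite{RSW} and \cite{MW} is to know when two skew Schur modules are isomorphic. In characteristic zero this is a question about characters. The modules $L_D(V)$ are defined over $\Z$, however, and one would like to know whether the skew-equivalences are shadows of characteristic-free isomorphisms. To our knowledge this has not been decided before, even for the smallest non-trivial equality of ribbon Schur functions,
\begin{equation}\label{eq:smallest}
s_{[2,3,1,2,1]}=s_{[2,1,2,3,1]}\,.
\end{equation}
Here $[\alpha]$ denotes the ribbon with row lengths $\alpha$, and we write $L_\alpha(V)$ for its Schur module.

We will separate such modules by their extension groups. Let $e=p^r$ be a power of the characteristic, let $\alpha$ have size $e+k$, and let $U$ be a second vector space. In Theorem \ref{thm:ext} we compute the $\GL(U)$-modules
\[
\Ext^j_{\GL(V)}\big(V^{(r)}\otimes \Gamma^k(V\otimes U^*),\,L_\alpha(V)\big)\,,
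\]
where $V^{(r)}$ is the Frobenius twist and $\Gamma^k$ is the divided power. The rule is to slide a window of length $e$ along the ribbon and to count the vertical steps inside it. Each local extremum of this count contributes one ribbon Schur module, namely the one obtained by cutting out the window. For example, if $p=2$ and $e=4$, then the two sides of \eqref{eq:smallest} give modules with the following characters.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
\alpha & \Ext^1 & \Ext^2\\ \hline
(2,3,1,2,1) & s_{221}+s_{2111} & s_{41}+s_{32}\\
(2,1,2,3,1) & s_{311}+s_{221}+s_{2111} & s_{41}+s_{32}+s_{311}
\end{array}
\end{equation}
The alternating sums agree, as \eqref{eq:smallest} requires, but the individual groups do not.

From this rule we obtain, in every characteristic $p>0$, skew-equivalent ribbons with five rows whose Schur modules are not isomorphic (Corollary \ref{cor:five}). We then show that a single skew-equivalence class can contain arbitrarily many ribbons with pairwise non-isomorphic Schur modules (Theorem \ref{thm:many}).

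The input for our computation is the complex which lifts the Jacobi--Trudi determinant of a ribbon. It goes back to Akin and Buchsbaum \cite{AB} and was studied further in \cite{APPRV}. The closest earlier use of it that we know is by Raicu and VandeBogert \cite{RV}, who derive from ribbon resolutions small complexes computing stable sheaf cohomology on flag varieties.

In the last section we turn to a second problem on skew-equivalence, and give elementary counterexamples to the conjecture in \cite{MW} on diagrams which are skew-equivalent to their transpose (Theorem \ref{thm:transpose}). Our results do not affect the main classification conjecture \cite[Conjecture 5.7]{MW}, which remains open.

\section{Ribbon complexes}

In this section we fix notation and state the two standard results from representation theory that we need. Throughout, $\F$ is an infinite field of characteristic $p>0$, and all vector spaces are finite-dimensional over $\F$.

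Let $\alpha=(\alpha_1,\dots,\alpha_\ell)$ be a composition of $N$, with $\ell(\alpha)=\ell$ parts. Its \emph{descent set} is
\[
\Des(\alpha)=\{\alpha_1,\ \alpha_1+\alpha_2,\ \dots,\ \alpha_1+\dots+\alpha_{\ell-1}\}\subset\{1,\dots,N-1\}\,.
\]
Its \emph{word} $w=w_1\cdots w_{N-1}$ has $w_i=1$ for $i\in\Des(\alpha)$ and $w_i=0$ otherwise. We identify a composition with its word, and so we also write $L_w(V)$ and $s_{[w]}$.

For a subset $A=\{a_1<\dots<a_{m-1}\}$ of $\{1,\dots,N-1\}$ we set $a_0=0$ and $a_m=N$. We call the pairs $(a_{i-1},a_i)$ the \emph{blocks} of $A$, and put
\[
\Sym^A V=\Sym^{a_1-a_0}V\otimes\dots\otimes \Sym^{a_m-a_{m-1}}V\,.
\]

\begin{definition}
The \emph{ribbon complex} $C(\alpha;V)$ has the terms
\[
C^j(\alpha;V)=\bigoplus_{\substack{A\subset \Des(\alpha)\\ |\Des(\alpha)\setminus A|=j}}\Sym^A V\,.
\]
For $a\in A$, the component $\Sym^AV\to\Sym^{A\setminus\{a\}}V$ of the differential multiplies the two factors whose blocks meet at $a$. It carries the sign $(-1)^c$, where $c$ is the number of elements of $\Des(\alpha)\setminus A$ which are smaller than $a$.
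\end{definition}

\begin{proposition}[\cite{AB}, \cite{APPRV}]\label{prop:resolution}
We have $H^0(C(\alpha;V))\cong L_\alpha(V)$ as $\GL(V)$-modules, and $H^j(C(\alpha;V))=0$ for $j\neq0$.
\end{proposition}

All extension groups below are taken in the category of homogeneous polynomial representations of $\GL(V)$ of degree $N$. The next statement is the Yoneda lemma for this category, see \cite[Sections 2 and 3]{FS}.

\begin{proposition}\label{prop:yoneda}
If $\dim W\leq\dim V$, then $\Sym^N(V\otimes W)$ is injective. For every strict polynomial functor $F$ of degree $N$ there is an isomorphism
\[
\Hom_{\GL(V)}\big(F(V),\Sym^N(V\otimes W)\big)\cong F(W^*)^*\,,
\]
which is natural in $F$ and $W$.
\end{proposition}

If $A$ has $m$ blocks, then $\Sym^AV$ is a weight space of $\Sym^N(V\otimes\F^m)$ for the diagonal torus of $\GL_m$. Hence $C(\alpha;V)$ is an injective resolution of $L_\alpha(V)$ whenever $\dim V\geq\ell(\alpha)$.

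\section{Extension groups of ribbon Schur modules}

Fix a composition $\alpha$ of $N$ with word $w$, and write $N=e+k$ with $e,k\geq1$. We first introduce the combinatorial data which appear in our rule.

\begin{definition}\label{def:plateau}
\begin{enumerate}[i)]
\item For $0\leq t\leq k-1$, the \emph{window} at $t$ is the factor $w_{t+1}\cdots w_{t+e}$. Its \emph{height} is $h(t)=w_{t+1}+\dots+w_{t+e}$. Deleting it leaves the word
\[
w^{\langle t\rangle}=w_1\cdots w_t\,w_{t+e+1}\cdots w_{N-1}
\]
of a composition of $k$.
\item With the convention $w_0=w_N=\frac12$ we set
\[
\delta_t=w_{t+e}-w_t\qquad(0\leq t\leq k)\,.
\]
Thus $\delta_0$ and $\delta_k$ are non-zero, and $\delta_t=h(t)-h(t-1)$ for $0<t<k$.
\item A \emph{plateau} is an interval $P=[a,b]\subset[0,k-1]$ with $\delta_a\neq0$, $\delta_{b+1}\neq0$ and $\delta_t=0$ for $a<t\leq b$. The plateaus partition $[0,k-1]$. Both $h(t)$ and $w^{\langle t\rangle}$ are constant on $P$, and we denote their values by $h(P)$ and $w^P$.
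\item The plateau $P$ is a \emph{valley} if $\delta_a<0<\delta_{b+1}$, and a \emph{peak} if $\delta_a>0>\delta_{b+1}$. The \emph{degree} $\deg P$ is $h(P)$ for a valley and $h(P)-1$ for a peak.
\item We write $v_e(\alpha)$ for the total number of valleys and peaks. This is the number of sign changes in the sequence $\delta_0,\dots,\delta_k$, zeros being ignored.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:nine}
Take $e=4$. For $\alpha=(2,3,1,2,1)$ we have $w=01001101$, and the signs of $\delta_0,\dots,\delta_5$ are $(-,+,0,0,+,-)$. There is a valley at $t=0$, of degree $1$, which leaves the composition $(1,1,2,1)$. There is a peak at $t=4$, of degree $2$, which leaves $(2,3)$.

For $\alpha=(2,1,2,3,1)$ we have $w=01101001$, and the signs are $(-,+,-,-,+,-)$. The valley at $t=0$ and the peak at $t=1$ have degree $2$ and leave $(1,3,1)$ and $(4,1)$. The valley at $t=3$ and the peak at $t=4$ have degree $1$ and leave $(2,1,1,1)$ and $(2,1,2)$.
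\end{example}

\begin{theorem}\label{thm:ext}
Suppose that $e=p^r$ and $\dim V\geq\ell(\alpha)$. For every vector space $U$ and every $j\geq0$, the $\GL(U)$-module
\[
E^j=\Ext^j_{\GL(V)}\big(V^{(r)}\otimes \Gamma^k(V\otimes U^*),\,L_\alpha(V)\big)
\]
fits into an exact sequence
\[
0\longrightarrow\bigoplus_{\substack{P\text{ valley}\\ \deg P=j}}L_{w^P}(U)\longrightarrow E^j\longrightarrow\bigoplus_{\substack{P\text{ peak}\\ \deg P=j}}L_{w^P}(U)\longrightarrow0\,.
\]
\end{theorem}

\begin{proof}
We write down a complex $K$ with cohomology $E^j$, cover it by subcomplexes indexed by the positions of the window, and use the resulting Mayer--Vietoris sequence.

\emph{The complex $K$.} Let $F(V)=V^{(r)}\otimes\Gamma^k(V\otimes U^*)$ and
\[
K=\Hom_{\GL(V)}\big(F(V),C(\alpha;V)\big)\,,
\]
so that $H^j(K)=E^j$. We have $F(W^*)^*=W^{(r)}\otimes\Sym^k(W\otimes U)$. For $W=\F^m$, the weights of $W^{(r)}$ are $e$ times the standard basis vectors. The weight space of $F(W^*)^*$ of weight $(\gamma_1,\dots,\gamma_m)$ is therefore
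\[
\bigoplus_{i\,:\,\gamma_i\geq e}\Sym^{\gamma_1}U\otimes\dots\otimes\Sym^{\gamma_i-e}U\otimes\dots\otimes\Sym^{\gamma_m}U\,.
\]
By Proposition \ref{prop:yoneda}, the complex $K$ has one summand $K(A;x,y)$ for each subset $A\subset\Des(\alpha)$ and each block $(x,y)$ of $A$ with $y-x\geq e$. We call $(x,y)$ the \emph{marked block}. The summand is obtained from $\Sym^AU$ by replacing the factor $\Sym^{y-x}U$ with $\Sym^{y-x-e}U$, and it lies in degree $|\Des(\alpha)\setminus A|$.

The multiplication maps in $C(\alpha;V)$ are induced by the linear maps $\F^m\to\F^{m-1}$ which identify two consecutive basis vectors. By naturality in $W$, the differential of $K$ again removes an element of $A$ and multiplies the two neighbouring factors, with the same sign as before. The merged block is marked if one of its two constituents was marked. In particular, the marked block can only grow.

\emph{The covering.} We define subcomplexes of $K$ by
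\[
K_t=\bigoplus_{x\leq t,\ y\geq t+e}K(A;x,y)\quad(0\leq t\leq k)\,,\qquad
J_t=\bigoplus_{x\leq t,\ y> t+e}K(A;x,y)\quad(-1\leq t\leq k)\,.
\]
Then $J_{-1}=J_k=0$, and $K_t$ contains both $J_{t-1}$ and $J_t$. A given summand $K(A;x,y)$ lies in $K_t$ exactly for $x\leq t\leq y-e$, and in $J_t$ exactly for $x\leq t<y-e$. Checking one summand at a time, we obtain an exact sequence of complexes
\begin{equation}\label{eq:mv}
0\longrightarrow\bigoplus_{t=0}^{k-1}J_t\overset{\iota}{\longrightarrow}\bigoplus_{t=0}^{k}K_t\longrightarrow K\longrightarrow0\,,
\end{equation}
in which $\iota$ sends $z\in J_t$ to $(z,-z)\in K_t\oplus K_{t+1}$ and the second map is the sum.

Let $0\leq t\leq k-1$. The summands of $J_t$ correspond to the sets $A\subset\Des(\alpha)$ which avoid $t+1,\dots,t+e$, the marked block being the one that contains these positions. Shortening this block by $e$ amounts to deleting the window at $t$. Hence $J_t$ is isomorphic to $C(w^{\langle t\rangle};U)$ with all degrees raised by $h(t)$. To match the signs, one multiplies the summand for $A$ by $(-1)^{h(t)c}$, where $c$ counts the elements of $\Des(\alpha)\setminus A$ larger than $t+e$. By Proposition \ref{prop:resolution},
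\begin{equation}\label{eq:J}
H^{h(t)}(J_t)\cong L_{w^{\langle t\rangle}}(U)\qquad\text{and}\qquad H^j(J_t)=0\quad\text{for }j\neq h(t)\,.
\end{equation}

\emph{The inclusions.} We claim that for $0\leq t\leq k$ the following hold.
\begin{enumerate}[a)]
\item If $\delta_t\leq0$, then $J_t\to K_t$ is a quasi-isomorphism.
\item If $\delta_t\geq0$, then $J_{t-1}\to K_t$ is a quasi-isomorphism.
\end{enumerate}

For a), note that $K_t/J_t$ consists of the summands with $y=t+e$. If $w_{t+e}=0$ there are none. Otherwise $\delta_t\leq 0$ forces $t\geq1$ and $w_t=1$, and this includes the case $t=k$. We split the summands of $K_t/J_t$ according to whether $t\in A$. Those with $t\in A$ have the marked block $(t,t+e)$, whose factor is $\Sym^0U=\F$. Removing $t$ from $A$ therefore maps them isomorphically onto the summands with $t\notin A$. So $K_t/J_t$ is, up to a shift, the cone of an isomorphism, and it is acyclic.

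For b), the quotient $K_t/J_{t-1}$ consists of the summands with $x=t$. It is zero if $w_t=0$. Otherwise $\delta_t\geq0$ forces $t<k$ and $w_{t+e}=1$, and the same argument applies with the element $t+e$ in place of $t$. This proves the claim.

If $\delta_t\neq0$, then the inclusion into $K_t$ which is not covered by the claim is zero on cohomology. For $0<t<k$ this follows from \eqref{eq:J}, since $h(t)\neq h(t-1)$. For $t=0$ and $t=k$ it holds because $J_{-1}=J_k=0$, so that either the source or the target has no cohomology.

\emph{Conclusion.} It follows that the map $\iota_*$ induced by $\iota$ on cohomology is a direct sum of maps $\iota_P$, one for each plateau $P=[a,b]$. The source of $\iota_P$ is $\bigoplus_{t=a}^bH^*(J_t)$. Its target consists of the $H^*(K_t)$ for $a<t\leq b$, together with $H^*(K_a)$ if $\delta_a<0$ and $H^*(K_{b+1})$ if $\delta_{b+1}>0$. Each of these modules is a copy of $L_{w^P}(U)$ in degree $h(P)$, and $\iota_P$ is a bidiagonal matrix whose entries on the two diagonals are isomorphisms.

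If $P$ is a valley, the target has one more copy than the source, and $\iota_P$ is injective with cokernel $L_{w^P}(U)$. If $P$ is a peak, the target has one copy fewer, and $\iota_P$ is surjective with kernel $L_{w^P}(U)$. In the two remaining cases $\iota_P$ is square and triangular, hence bijective. The long exact sequence of \eqref{eq:mv} exhibits $H^j(K)$ as an extension of the kernel of $\iota_*$ in degree $j+1$ by its cokernel in degree $j$. This is the stated sequence.
\end{proof}

Applied to Example \ref{ex:nine}, the theorem gives the table \eqref{eq:table}.

\begin{remark}
The Euler characteristic of $K$ is the image of $s_{[\alpha]}$ under the derivation $h_n\mapsto h_{n-e}$, that is, under skewing by the $e$-th power sum. This image therefore equals $\sum_P(-1)^{\deg P}s_{[w^P]}$, summed over all valleys and peaks. In this sense Theorem \ref{thm:ext} refines the Murnaghan--Nakayama rule for ribbons. The Schur function of $\alpha$ determines the alternating sum, while the Schur module determines the contribution of each degree.
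\end{remark}

For our applications it is enough to count the terms.

\begin{corollary}\label{cor:invariant}
Let $\alpha$ and $\beta$ be compositions of $N$ with at most $\dim V$ parts. If $L_\alpha(V)\cong L_\beta(V)$ as $\GL(V)$-modules, then $v_e(\alpha)=v_e(\beta)$ for every power $e<N$ of $p$.
\end{corollary}

\begin{proof}
Choose $\dim U\geq k$. By Theorem \ref{thm:ext}, the module $L_\alpha(V)$ determines the symmetric function $\sum_Ps_{[w^P]}$, where $P$ runs over all valleys and peaks. The coefficient of $s_\lambda$ in a ribbon Schur function is the number of standard tableaux of shape $\lambda$ with the given descent set. Every subset of $\{1,\dots,k-1\}$ is the descent set of exactly one standard tableau of hook shape. So the coefficients of the hooks in $\sum_Ps_{[w^P]}$ add up to $v_e(\alpha)$.
\end{proof}

\section{Skew-equivalent ribbons with non-isomorphic Schur modules}

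We begin by recalling the description of skew-equivalent ribbons. For compositions $\gamma$ of $M$ and $\beta$ of $n$, let $\gamma\circ\beta$ be the composition of $Mn$ with
\[
\Des(\gamma\circ\beta)=\{nj\mid j\in\Des(\gamma)\}\cup\{nj+b\mid 0\leq j<M,\ b\in\Des(\beta)\}\,.
\]
This operation is associative.

\begin{theorem}[{\cite[Theorem 4.1]{BTW}}]\label{thm:btw}
We have $s_{[\alpha]}=s_{[\beta]}$ if and only if there are factorizations $\alpha=\alpha^1\circ\dots\circ\alpha^t$ and $\beta=\beta^1\circ\dots\circ\beta^t$ in which each $\beta^i$ is $\alpha^i$ or its reverse.
\end{theorem}

For instance, \eqref{eq:smallest} compares $(2,1)\circ(2,1)$ with $(1,2)\circ(2,1)$. The numbers $v_e$ are sensitive to the reversal of a single factor, as the following formula shows.

\begin{proposition}\label{prop:count}
Let $n\geq3$, and let $\gamma$ be a composition of $M$ with word $u$. For $1\leq f\leq M-1$ and $e=nf+1$ we have
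\[
v_e\big(\gamma\circ(n-1,1)\big)=2(M-f)-2\,\#\{\,1\leq j<M-f\mid u_j=0,\ u_{j+f}=1\,\}\,.
\]
\end{proposition}

\begin{proof}
The word $w$ of $\gamma\circ(n-1,1)$ has $w_t=1$ for $t\equiv-1\pmod n$ and $w_{nj}=u_j$. All its other letters are $0$. Here $k=n(M-f)-1$. Since $e\equiv1\pmod n$ and $n\geq3$, we find $\delta_0=\delta_k=-\frac12$ and
\begin{align*}
&\delta_{nj-2}=1&&(1\leq j\leq M-f)\,,\\
&\delta_{nj-1}=u_{j+f}-1\,,\qquad \delta_{nj}=-u_j&&(1\leq j<M-f)\,.
\end{align*}
All other $\delta_t$ vanish. There is thus one sign change before the first positive term and one after the last. Between the $j$-th and the $(j+1)$-st positive term there are two sign changes, unless $u_j=0$ and $u_{j+f}=1$, in which case there are none.
\end{proof}

\begin{corollary}\label{cor:five}
Suppose that $n+1\geq4$ is a power of $p$. The ribbons
\[
[n-1,\,n,\,1,\,n-1,\,1]\qquad\text{and}\qquad[n-1,\,1,\,n-1,\,n,\,1]
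\]
are skew-equivalent, but their Schur modules are not isomorphic when $\dim V\geq5$.
\end{corollary}

\begin{proof}
These are $(2,1)\circ(n-1,1)$ and $(1,2)\circ(n-1,1)$, so they are skew-equivalent by Theorem \ref{thm:btw}. Proposition \ref{prop:count} with $M=3$ and $f=1$ gives $v_{n+1}=2$ for the first and $v_{n+1}=4$ for the second. Now apply Corollary \ref{cor:invariant}.
\end{proof}

The case $p=2$, $n=3$ is the pair \eqref{eq:smallest}. Using several powers of $p$ at once, we can detect the reversal of each factor in a long product.

\begin{theorem}\label{thm:many}
Let $q\geq3$ be a power of $p$, let $m=q^2$, and let $t\geq1$. The $2^t$ compositions
\[
\alpha=\gamma^{t-1}\circ\dots\circ\gamma^1\circ\gamma^0\circ(q,1)\,,\qquad \gamma^i\in\{(1,m-1),\ (m-1,1)\}\,,
\]
all have the same ribbon Schur function and the same number $\ell$ of parts. For $\dim V\geq\ell$, the $2^t$ modules $L_\alpha(V)$ are pairwise non-isomorphic.
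\end{theorem}

\begin{proof}
The Schur functions agree by Theorem \ref{thm:btw}. Let $b_i\in\{1,m-1\}$ be the first part of $\gamma^i$, and let $\gamma=\gamma^{t-1}\circ\dots\circ\gamma^0$, which is a composition of $M=m^t$. Its descent set is
\begin{equation}\label{eq:descents}
\Des(\gamma)=\{\,m^i(b_i+my)\mid 0\leq i<t,\ 0\leq y<m^{t-1-i}\,\}\,,
\end{equation}
and the listed numbers are distinct. In particular $|\Des(\gamma)|$, and hence $\ell$, does not depend on the $b_i$.

Put $n=q+1$ and $d=q-1$, so that $nd=m-1$ and $2\leq d\leq m-2$. For $1\leq s\leq t$ we apply Proposition \ref{prop:count} with
\[
f=d\,(1+m+\dots+m^{s-1})\,,\qquad e=nf+1=m^s\,.
\]
Every descent of $\gamma$ is congruent to $0$ or $b_0$ modulo $m$, so the difference of two descents is congruent to $0$ or $\pm1$. Since $f\equiv d\pmod m$, no two descents differ by $f$. The set in Proposition \ref{prop:count} therefore has one element for each descent larger than $f$, and we get
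\[
v_{m^s}(\alpha)=2(M-f)-2\,|\Des(\gamma)|+2\,\big|\Des(\gamma)\cap[1,f]\big|\,.
\]

We count the last term using \eqref{eq:descents}. The indices $i\geq s$ contribute nothing, because $f<m^s$. For $i<s$ we have $\lfloor f/m^i\rfloor=d+mg_i$ with $g_i=\lfloor f/m^{i+1}\rfloor$. The inequality $b_i+my\leq d+mg_i$ has $g_i+1$ solutions $y\geq0$ if $b_i=1$, and $g_i$ solutions if $b_i=m-1$. Hence
\[
v_{m^s}(\alpha)=c_s+2\,\#\{\,0\leq i<s\mid b_i=1\,\}\,,
\]
where $c_s$ does not depend on $b_0,\dots,b_{t-1}$. So the numbers $v_{m^s}(\alpha)$ for $1\leq s\leq t$ determine every $b_i$. Each $m^s$ is a power of $p$, and the result follows from Corollary \ref{cor:invariant}.
\end{proof}

\begin{remark}
Schur modules are compatible with base change \cite{ABW}, so the ribbons above also have pairwise non-isomorphic Schur functors over $\Z$. On the other hand, reversing the order of the tensor factors in $C(\alpha;V)$ shows that a ribbon and its rotation always have isomorphic Schur modules. We do not know whether rotation accounts for all isomorphisms between ribbon Schur functors over $\Z$.
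\end{remark}

\section{Diagrams which are skew-equivalent to their transpose}

Our last result concerns a conjecture from \cite[Section 5]{MW}. We write $F^t$ for the transpose of a skew diagram $F$ and $F^*$ for its rotation by $180^\circ$. Then $(F^t)^*$ is the reflection of $F$ in an antidiagonal.

McNamara and van Willigenburg define a composition $D\circ_WE$ of connected skew diagrams. Here $W$ is a diagram which occurs in $E$ both at the south-west end and at the north-east end. We only need the following parts of their hypotheses and definition \cite[Section 3]{MW}.
\begin{enumerate}[i)]
\item At least one diagonal separates the two copies of $W$ in $E$.
\item Removing either copy of $W$ from $E$ leaves a connected skew diagram.
\item The diagram $D\circ_WE$ is assembled from one copy of $E$ for each cell of $D$. Cells on the same diagonal of $D$ give copies on the same diagonals. For cells on consecutive diagonals of $D$, the upper $W$ of one copy and the lower $W$ of the next occupy the same diagonals. Any additional cells lie on these shared diagonals.
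\end{enumerate}

They show that compositions with $E^t=E$ and $W^t=W\neq\emptyset$ are skew-equivalent to their transposes. They conjecture the converse: every connected $F$ with $s_F=s_{F^t}$ and $F\neq F^t$ is a composition of this kind. The following lemma is an obstruction to being such a composition.

\begin{lemma}\label{lem:obstruction}
Let $F$ be a connected skew diagram whose sequence of diagonal lengths, read from south-west to north-east, begins with $1,2,1$ and ends with $3,2,1$. Then $F$ is not of the form $D\circ_WE$ with $E^t=E$ and $W\neq\emptyset$.
\end{lemma}

\begin{proof}
Suppose that it is. Let $W$ occupy $c\geq1$ diagonals and let $E$ occupy $g+c$ diagonals. By i) we have $g\geq c+1$. By iii), the first $g$ diagonals of $F$ have the same lengths as the first $g$ diagonals of $E$, and likewise for the last $g$ diagonals.

Since $E=E^t$, the diagonal lengths of $E$ form a palindrome. So the first $g$ diagonal lengths of $F$ are its last $g$ diagonal lengths in reverse order, which forces $g\leq2$. Hence $g=2$ and $c=1$. Then $W$ is a single cell and $E$ has the diagonal lengths $1,2,1$, so $E$ is a $2\times2$ square. Removing its north-east cell does not leave a skew diagram, and this contradicts ii).
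\end{proof}

For connected diagrams $X$ and $Y$, let $X\odot Y$ be obtained by placing the south-west cell of $Y$ directly to the right of the north-east cell of $X$. Let $X\cdot Y$ be obtained by placing it directly above that cell. Comparing the entries of these two cells in a pair of semistandard tableaux gives the classical identity
\begin{equation}\label{eq:concat}
s_Xs_Y=s_{X\odot Y}+s_{X\cdot Y}\,.
\end{equation}

\begin{theorem}\label{thm:transpose}
For $a\geq3$ let $X=((a+1)^a,2)/(1^{a-1})$, and let $F$ be either $X$ or $X\odot X\cdot X$. Then $s_F=s_{F^t}$ and $F\neq F^t$, but $F$ is not of the form $D\circ_WE$ with $E^t=E$ and $W\neq\emptyset$. For $F=X\odot X\cdot X$ we moreover have $F^t\neq F^*$.
\end{theorem}

\begin{proof}
The diagram $X$ is the union of a $2\times2$ square and an $a\times a$ square, where the north-east cell of the first is the south-west cell of the second. For both choices of $F$, the diagonal lengths thus begin with $1,2,1$ and end with $3,2,1$. Transposition reverses this sequence, so $F\neq F^t$. Lemma \ref{lem:obstruction} excludes a composition of the stated form.

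The two squares have a common antidiagonal, so $(X^t)^*=X$. Since rotation preserves skew Schur functions, this gives $s_X=s_{X^t}$.

Now let $F=X\odot X\cdot X$. Reflection in an antidiagonal preserves the order of the three pieces and exchanges the operations $\odot$ and $\cdot$. Hence $(F^t)^*=X\cdot X\odot X$, which differs from $F$ at the first junction. Applying \eqref{eq:concat} twice, we obtain
\[
s_F=s_{X\odot X}\,s_X-s_{X\odot X\odot X}=s_{X\cdot X\odot X}=s_{F^t}\,.\qedhere
\]
\end{proof}

For $a=3$ the two counterexamples have $12$ and $36$ cells. The second one shows that the conjecture cannot be repaired by excluding the diagrams with $F^t=F^*$. The equality $s_F=s_{F^t}$ for this diagram is itself an instance of the composition of a ribbon with a skew diagram in \cite{RSW}, so it is consistent with \cite[Conjecture 5.7]{MW}.

\end{document}
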